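\documentclass[12pt,amsmath,amssymb]{revtex4}
\usepackage{amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\LK}{\mathcal{L}_K}
\newcommand{\bz}{\bar{\zeta}}

\begin{document}
\title{Nonlocality and Radiation at Rest in Rigid Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonlocal special relativity rests on the postulate that radiation never stands still for accelerated observers. We decide whether this postulate holds, for massless fields of every spin $s>0$ and all Born-rigid frames in Minkowski spacetime. With the standard kernel it fails in every rotating frame. The fields that stand still are found explicitly, and they include light pulses of finite energy that remain at rest for any prescribed time. More generally, an isotropic, chirality-preserving kernel that is linear in the acceleration gives a weight $\alpha$ to translational acceleration and a weight $\beta$ to rotation. We prove that the postulate holds if and only if $\alpha=1$, $\beta\ne1$ and $(s,\beta)$ is neither $(\frac12,-1)$ nor $(1,0)$. None of these kernels yields the motional electric field.
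\end{abstract}

\maketitle

\section{Introduction}

Does the memory of past acceleration keep an observer from coming to rest with respect to light? A wave of frequency $\omega$, with total angular momentum $\hbar M$ along the axis, is received at frequency $\gamma(\omega-M\Omega_0)$ by observers rotating with angular speed $\Omega_0$. If their measurements are local, the wave is therefore frozen when $\omega=M\Omega_0$. In his account of the inertia of intrinsic spin, Mashhoon~\cite{Mach} traces this difficulty to the hypothesis of locality and postulates that no basic radiation field can stand still for any observer. The postulate is the foundation of nonlocal special relativity~\cite{M93,NSR,RDE}.

In that theory the measured field contains an integral over the past world line. Its kernel is chosen so that a constant field is measured to be constant, and further considerations select the so-called kinetic kernel~\cite{CM1,CM2}. It is then argued, from the uniqueness theorem for Volterra equations, that radiation can never be measured to be constant. However, the uniqueness theorem shows only that the field is constant \emph{along the world lines}. This does not make it constant in spacetime.

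The distinction has long been recognized for scalar waves, for which the kernel vanishes. These do stand still, and they are excluded from the theory for that reason~\cite{NSR}. For nonzero spin the postulate has been regarded as fulfilled. The closest earlier calculation is Mashhoon's study of obliquely incident plane waves~\cite{Optics}. The amplitude factor in Eq.~(44) of that paper vanishes when $\omega/\Omega_0$ equals the orbital index of a partial wave, but the other partial waves remain variable. A two-parameter kernel has also been proposed for the Faraday tensor~\cite{pq}, in order to reconcile the postulate with Kennard's experiment~\cite{Kennard}; there the postulate was tested on monochromatic plane waves. To our knowledge, it has not been examined for general solutions of the field equations.

We carry out this examination for all rigid frames. Theorem~\ref{T1} lists the fields that stand still under the kinetic kernel. Theorem~\ref{T2} shows that finiteness of energy does not remove them. Theorem~\ref{T3} determines exactly which isotropic, chirality-preserving kernels linear in the acceleration satisfy the postulate; the kinetic and two-parameter kernels are not among them. We set $c=1$, use signature $+2$ and take all fields to be smooth. Scalar products of complex vectors are bilinear.

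\section{Fields and Kernels}

In a background inertial frame, let $u=t-z$, $v=t+z$ and $\zeta=x+iy=re^{i\varphi}$. We represent an event, and likewise any vector, by a Hermitian matrix,
\begin{equation}
X=(X^{AA'})=t+\mathbf{x}\cdot\bs=\begin{pmatrix}v&\bz\\ \zeta&u\end{pmatrix},
\end{equation}
on which $\sA\in SL(2,\mathbb{C})$ acts by $X\mapsto\sA X\sA^\dagger$. A massless field of spin $s=n/2>0$ is a symmetric spinor $\phi^{AB\cdots L}$ with $n$ indices such that $\partial_{AA'}\phi^{AB\cdots L}=0$, where $\partial_{AA'}=\partial/\partial X^{AA'}$~\cite{PR}. If $\phi_j$ is the component with $j$ indices equal to 1, these equations read
\begin{equation}\label{FE}
\partial_v\phi_j+\partial_\zeta\phi_{j+1}=0\,,\qquad
\partial_{\bz}\phi_j+\partial_u\phi_{j+1}=0\,,\qquad 0\le j<n\,.
\end{equation}
Each component is annihilated by $\Box=4(\partial_\zeta\partial_{\bz}-\partial_u\partial_v)$. For $s=1$, Eq.~\eqref{FE} is Maxwell's system for $\mathbf{F}=\mathbf{E}+i\mathbf{B}$, with $(\phi_0,\phi_1,\phi_2)=(F_x-iF_y,-F_z,-F_x-iF_y)$. The cases $s=\frac12$ and $s=2$ describe the Weyl field and the curvature of linearized gravity. We write $D$ for the representation of $SL(2,\mathbb{C})$ on $\phi$ and $\rho$ for that of its Lie algebra. The spin matrices are $\bS=\rho(\bs/2)$.

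The tetrad of an observer is the image of the background axes under a matrix $\sA(\tau)$, where $\tau$ is proper time and
\begin{equation}\label{acc}
\sA^{-1}\frac{d\sA}{d\tau}=\frac12\,(\bg-i\bO)\cdot\bs\,.
\end{equation}
Here $\bg$ is the translational acceleration and $\bO$ is the angular velocity of the axes relative to Fermi-Walker transport. A momentarily comoving inertial observer measures $\hat\phi=D(\sA)^{-1}\phi$. In the nonlocal theory the accelerated observer measures~\cite{NSR}
\begin{equation}\label{ansatz}
\Psi(\tau)=\hat\phi(\tau)+\int_{\tau_0}^{\tau}k(\tau')\,\hat\phi(\tau')\,d\tau'\,.
\end{equation}

We assume that $k$ is a complex matrix depending on $\bg$ and $\bO$. Thus it does not mix $\phi$ with its conjugate, in line with the preservation of chirality required in Ref.~\cite{pq}. We also assume that $k$ is isotropic, i.e., covariant under constant rotations of the observer's axes. Every vector operator on the spin-$s$ representation is a multiple of $\bS$. Hence the most general such kernel that is linear in $\bg$ and $\bO$ is
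\begin{equation}\label{kernel}
k=(\alpha\,\bg-i\beta\,\bO)\cdot\bS\,,\qquad \alpha,\beta\in\mathbb{C}\,.
\end{equation}
The local theory has $\alpha=\beta=0$ and the kinetic kernel has $\alpha=\beta=1$. The kernel of Ref.~\cite{pq} has $\alpha=\beta=p+iq$, up to the sign convention for the dual. Since $\bg$ and $\bO$ are tetrad components, every kernel~\eqref{kernel} is Poincar\'e invariant. Differentiation of Eq.~\eqref{ansatz} gives
\begin{equation}\label{rate}
\frac{d\Psi}{d\tau}=D(\sA)^{-1}\frac{d\phi}{d\tau}+\big[\,k-(\bg-i\bO)\cdot\bS\,\big]\hat\phi\,.
\end{equation}

The postulate must be stated in a form that is true for inertial observers. To see what this requires, note that
\begin{equation}\label{pf}
\phi_0=f(u,\zeta)\,,\qquad \phi_1=\dots=\phi_n=0
\end{equation}
solves Eq.~\eqref{FE} whenever $f$ is holomorphic in $\zeta$. The wave $f=\zeta e^{-i\omega u}$ is constant for an observer at rest on the $z$ axis, so the postulate cannot refer to a single world line. The wave $f=\zeta/u$ is constant for all the inertial observers that fly apart from the origin, so it cannot refer to arbitrary congruences either.

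We therefore consider \emph{rigid frames}. A rigid frame is a connected open set, however small, filled with observers whose 4-velocity $U$ has no expansion and no shear. Their axes are fixed in the body, so that $\bO$ is the vorticity of $U$. A field \emph{stands still} in the frame if $d\Psi/d\tau=0$ throughout this set. It is \emph{static} if $U_0^\mu\partial_\mu\phi=0$ there for some constant timelike vector $U_0$. The postulate now takes the following form.
\begin{quote}
(P) \emph{Every solution of Eq.~\eqref{FE} that stands still in a rigid frame is static.}
\end{quote}

\section{Rigid Frames}

By the Herglotz-Noether theorem, a rigid motion in Minkowski spacetime follows a Killing vector field wherever its vorticity is nonzero~\cite{HN,Giulini}. Such a field has the form
\begin{equation}\label{K}
K=K_0+\lambda X+X\lambda^\dagger\,,
\end{equation}
with constant matrices $K_0$ (Hermitian) and $\lambda$ (traceless). We put $V=-K^\mu K_\mu=\det K$, so that $K=\sqrt V\,U=\sqrt V\sA\sA^\dagger$. The Lie derivative
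\begin{equation}
\LK\phi=K^\mu\partial_\mu\phi-\rho(\lambda)\phi
\end{equation}
maps solutions of Eq.~\eqref{FE} to solutions. If $\eta$ is the parameter of the flow, then $d\tau=\sqrt V\,d\eta$ and $\sA(\eta)=e^{\eta\lambda}\sA(0)$. Hence
\begin{equation}\label{lam}
\sA^{-1}\lambda\sA=\tfrac12\sqrt V\,(\bg-i\bO)\cdot\bs\,.
\end{equation}
Squaring, we see that $C=C_1+iC_2=4V(\bg-i\bO)^2$ is a constant and $\lambda^2=C/16$.

We shall need the flat-space form of Ernst's equation for stationary Maxwell fields~\cite{Ernst}. Let $\mathcal F$ be the self-dual two-form for which $\mathcal F_{\mu\nu}U^\nu$ is the comoving vector $\mathbf E+i\mathbf B$, and put $\mathcal E_\mu=\mathcal F_{\mu\nu}K^\nu$. If $\LK\mathcal F=0$, Cartan's formula gives $d\mathcal E=0$. An example is the uniform field $\mathcal G$ with ${\rm Re}\,\mathcal G_{\mu\nu}=-2\partial_\mu K_\nu$. Its comoving vector is $2\sqrt V(\bg-i\bO)$ and its one-form is
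\begin{equation}\label{twist}
2V(\bg-i\bO)=dV+i\,d\chi\,.
\end{equation}
Here $\chi$ is a real polynomial, and spatial vectors are identified with one-forms orthogonal to $U$. By Maxwell's equations, $\partial^\mu\mathcal E_\mu=\mathcal F_{\mu\nu}\partial^\mu K^\nu=-\frac14\mathcal F_{\mu\nu}\mathcal G^{\mu\nu}$, which is the scalar product of the two comoving vectors. With $\nabla$ denoting the spacetime gradient, we thus have
\begin{equation}\label{ernst}
d\mathcal E=0\,,\qquad V\,\partial^\mu\mathcal E_\mu=\mathcal E\cdot(\nabla V+i\nabla\chi)\,.
\end{equation}
For $\mathcal F=\mathcal G$ we obtain the polynomial identities
\begin{equation}\label{id}
(\nabla V+i\nabla\chi)^2=CV\,,\qquad \Box(V+i\chi)=C\,.
\end{equation}
In particular,
\begin{equation}\label{T}
T:=(\nabla\chi)^2=4V^2\bO^2=(\nabla V)^2-V\,\Box V\,.
\end{equation}

Up to a Poincar\'e transformation and a constant factor, there are four types of Killing motion with vorticity~\cite{HN,Letaw}:
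\begin{equation}\label{types}
\begin{array}{l|l|l|l}
\text{type}&\;K&\;V&\;T\\ \hline
\text{I (circular)}&\;\partial_t+\Omega_0\partial_\varphi&\;1-\Omega_0^2r^2&\;4\Omega_0^2\\
\text{II (catenary)}&\;v\partial_v-u\partial_u+b\,\partial_x&\;-uv-b^2&\;4b^2\\
\text{III (loxodromic)}\;&\;v\partial_v-u\partial_u+b\,\partial_\varphi\;&\;-uv-b^2r^2\;&\;4b^2(r^2-uv)\\
\text{IV (cusped)}&\;\partial_u+u\,\partial_x+2x\,\partial_v&\;2x-u^2&\;4
\end{array}
\end{equation}
Here $\Omega_0$ and $b$ are nonzero real constants, and the last column follows from Eq.~\eqref{T}. In types I--III, $\lambda$ is a nonzero multiple of $\sigma_z$. In type IV, $\lambda=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.

The list has two consequences. First, $\bO^2=T/4V^2$ is bounded away from zero on bounded subsets of $\{V>0\}$; for type III, use $T\ge4b^2V$. The set on which a rigid frame has vorticity is therefore closed as well as open. Thus a rigid frame is either \emph{irrotational} throughout, or \emph{rotating} throughout and of one of the four types.

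Second, in each type Minkowski spacetime contains an event $x_*$ with $V=0$ and $T>0$. At this event $\nabla V$ and $\nabla\chi$ are orthogonal and have equal positive norm, by Eq.~\eqref{id}. Hence
\begin{equation}\label{star}
V=0\,,\qquad T>0\,,\qquad dV\wedge d\chi\ne0\qquad\text{at }x_*\,.
\end{equation}

\section{Radiation at Rest}

For the kinetic kernel, Eq.~\eqref{rate} shows that a field stands still precisely when
\begin{equation}\label{const}
U^\mu\partial_\mu\phi=0\,.
\end{equation}
The same condition results from any continuous Volterra kernel $k(\tau,\tau')$ that maps constant fields to constant fields, if $\Psi$ is to be constant from $\tau_0$ on. This follows from the uniqueness theorem. In that sense the next two theorems also cover the convolution kernel~\cite{M93,CM1}.

\begin{theorem}\label{T1}
Let $\alpha=\beta=1$.

(a) In an irrotational rigid frame, a solution stands still if and only if $U_0^\mu\partial_\mu\phi=0$ for every value $U_0$ taken by $U$. In particular, it is static.

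(b) In a rotating rigid frame, a solution stands still if and only if it has locally the following form, with $F$ and $G$ holomorphic. In types I--III,
\begin{equation}\label{sol}
\phi_0=F(Z)\,,\qquad\phi_n=G(\tilde Z)\,,\qquad\phi_j=\text{\rm const}\quad(0<j<n)\,,
\end{equation}
where
\begin{equation}
\begin{array}{lll}
\text{\rm I:}\quad&Z=\zeta\,e^{-i\Omega_0u}\,,&\tilde Z=\bz\,e^{i\Omega_0v}\,,\\
\text{\rm II:}&Z=\zeta+b\ln|u|\,,\qquad&\tilde Z=\bz-b\ln|v|\,,\\
\text{\rm III:}&Z=\zeta\,|u|^{ib}\,,&\tilde Z=\bz\,|v|^{ib}\,.
\end{array}
\end{equation}
In type IV, with $Z=\zeta-\frac12u^2$ and $Y=2ux-v-\frac23u^3$,
\begin{equation}\label{solIV}
\phi_0=F(Z)+Y\,G'(Z)\,,\qquad\phi_1=G(Z)\,,\qquad\phi_j=\text{\rm const}\quad(j\ge2)\,.
\end{equation}
Such a field is static only if it is uniform. Thus (P) fails in every rotating frame, for every spin.
\end{theorem}

\begin{proof}
(a) Here $\partial_\mu U_\nu=-U_\mu g_\nu$. Therefore $U$ is constant on each hypersurface orthogonal to it, and these hypersurfaces are pieces of spacelike hyperplanes. Let $U_0$ be the value of $U$ at an event $x_0$. By Eq.~\eqref{const}, the solution $U_0^\mu\partial_\mu\phi$ vanishes on the hyperplane near $x_0$. The field equations express its normal derivative in terms of tangential ones, so its Cauchy data for the wave equation vanish. It is thus zero near $x_0$.

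In the rest frame of $U_0$, the components of $\phi$ near $x_0$ are then time independent and harmonic, hence analytic. As $x_0$ is arbitrary, $\phi$ is analytic, and $U_0^\mu\partial_\mu\phi=0$ throughout the frame. The converse is immediate.

(b) If $K^\mu\partial_\mu\phi=0$, then $\rho(\lambda)\phi=-\LK\phi$ is a second solution of Eq.~\eqref{FE}. In types I--III its components are proportional to $(s-j)\phi_j$. The two terms in each field equation acquire different factors and must vanish separately:
\begin{equation}\label{split}
\partial_v\phi_j=\partial_{\bz}\phi_j=0\quad(j<n)\,,\qquad
\partial_u\phi_j=\partial_\zeta\phi_j=0\quad(j>0)\,.
\end{equation}
The intermediate components are therefore constant, while $\phi_0$ depends on $u$ and holomorphically on $\zeta$. At fixed $u$, $Z$ is an invertible affine function of $\zeta$, so we may write $\phi_0=f(u,Z)$. One checks that $K^\mu\partial_\mu Z=0$. Moreover, $K^u\ne0$ because $K$ is timelike. Equation~\eqref{const} thus reduces to $\partial_uf=0$. The component $\phi_n$ is treated in the same way.

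In type IV, $[\rho(\lambda)\phi]_j=(n-j)\phi_{j+1}$. Insert this in the $j$th pair of field equations and subtract $n-j-1$ times the $(j+1)$th pair for $\phi$; for $j=n-1$ there is nothing to subtract. The result is $\partial_v\phi_j=\partial_{\bz}\phi_j=0$ for $j\ge1$. By Eq.~\eqref{FE}, $\phi_j$ is then constant for $j\ge2$, and $\phi_1=G(Z)$ as before. The remaining equations are $\partial_v\phi_0=-G'$ and $\partial_{\bz}\phi_0=uG'$. Since $\partial_vY=-1$, $\partial_{\bz}Y=u$ and $K^\mu\partial_\mu Y=0$, the function $\phi_0-YG'$ is annihilated by $\partial_v$, $\partial_{\bz}$ and $K$. It is therefore of the form $F(Z)$.

Conversely, the fields~\eqref{sol} and~\eqref{solIV} satisfy Eqs.~\eqref{FE} and~\eqref{const} by substitution.

Suppose finally that such a field is static and not uniform. Then $U_0$ annihilates $Z$ or $\tilde Z$ on an open set. For $Z$ this means that $U_0^\zeta$ equals $U_0^u$ times $i\Omega_0\zeta$, $-b/u$, $-ib\zeta/u$ or $u$, according to the type. None of these functions is constant, so $U_0^u=0$. For $\tilde Z$ we find likewise $U_0^v=0$. Neither is possible for a timelike vector.
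\end{proof}

The simplest electromagnetic example is of type I:
\begin{equation}\label{vortex}
\mathbf E+i\mathbf B=(\hat{\mathbf x}+i\hat{\mathbf y})\,(x+iy)^\ell\,e^{-i\omega(t-z)}\,,\qquad\omega=\ell\,\Omega_0\,,\quad\ell=1,2,\dots\,.
\end{equation}
As a solution of Maxwell's equations this null field is well known. It is the optical vortex studied by Bia{\l}ynicki-Birula~\cite{BB}, and it approximates Bessel and Laguerre-Gauss beams near their axis~\cite{BBR}. It has $M=\ell+1$. For these waves, then, \emph{the kinetic kernel only moves the frequency at which light stands still from $M\Omega_0$ to $(M-1)\Omega_0$.}

It does not help to apply the kinetic kernel to the potential, as in Refs.~\cite{pq,Optics,RDE}. In the radiation gauge the field~\eqref{vortex} has $\mathbf A={\rm Re}\,[(\mathbf E+i\mathbf B)/i\omega]$, whose Cartesian components are also constant along the rotating world lines.

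\section{Can a Pulse Stand Still?}

The field~\eqref{vortex} grows with distance from the axis, and one might hope to discard it on physical grounds. This is possible only if the rotation lasts forever. In the nonlocal theory, however, acceleration is assumed to last for a finite time~\cite{NSR}.

\begin{theorem}\label{T2}
Consider uniformly rotating observers with the kinetic kernel.

(a) For every bounded region of spacetime inside the light cylinder, there is a smooth global solution with compactly supported initial data that stands still in the region and is not static there.

(b) A bounded global solution that stands still at all times for an open set of these observers is uniform.
\end{theorem}

\begin{proof}
(a) If $\Box H=0$, then $\phi_j=(-\partial_{\bz})^j\,\partial_u^{\,n-j}H$ solves Eq.~\eqref{FE}. The potential $H_0=(-i\omega)^{-n}\zeta^\ell e^{-i\omega u}$, with $\omega=\ell\Omega_0$, gives the field~\eqref{pf} with $f=Z^\ell$. Multiply the Cauchy data of $H_0$ at $t=0$ by a smooth function of compact support that equals 1 for $|\mathbf x|\le r_0$. The corresponding solution $H$ agrees with $H_0$ for $|\mathbf x|+|t|<r_0$. This set contains the given region when $r_0$ is large.

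(b) We use a standard consequence of Holmgren's theorem~\cite{Stroh}: a solution of the wave equation on Minkowski spacetime that vanishes near a timelike curve vanishes in the open double cone whose tips are the ends of the curve. The solution $K^\mu\partial_\mu\phi$ of the wave equation vanishes near a complete circular world line. The double cones along this world line cover spacetime, so it vanishes everywhere. The derivation of Eq.~\eqref{split} did not require $K$ to be timelike, and that equation now holds globally. Hence $\phi_0$ is a bounded entire function of $\zeta$, and by Liouville's theorem it depends on $u$ alone. It is then constant, because $K^\mu\partial_\mu\phi_0=0$. The same applies to $\phi_n$.
\end{proof}

\section{Which Kernels Keep Radiation in Motion?}

We now allow $\alpha$ and $\beta$ to be arbitrary.

\begin{theorem}\label{T3}
For fields of spin $s>0$, the kernel~\eqref{kernel} satisfies (P) if and only if
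\begin{equation}\label{crit}
\alpha=1\,,\qquad\beta\ne1\,,\qquad(s,\beta)\notin\{(\tfrac12,-1),\,(1,0)\}\,.
\end{equation}
When these conditions hold, the only solution that stands still in a rotating rigid frame is $\phi=0$.
\end{theorem}

The proof occupies the rest of this section. In a Killing frame, $d\hat\phi/d\eta=D(\sA)^{-1}\LK\phi$. A field therefore stands still precisely when
\begin{equation}\label{still}
\LK\phi=-\rho(\mu)\phi\,,\qquad\mu=\tfrac12\sqrt V\,\sA\,(\alpha\bg-i\beta\bO)\cdot\bs\,\sA^{-1}\,.
\end{equation}
The operators $\LK$ and $\rho(\mu)$ commute, since $V$, $\bg$ and $\bO$ are constant along each world line. For $(\alpha,\beta)=(1,-1)$, the adjoint of Eq.~\eqref{lam} gives
\begin{equation}\label{refl}
\mu=K\lambda^\dagger K^{-1}\,.
\end{equation}

\emph{Necessity.} Take the Rindler frame, $K=v\partial_v-u\partial_u$ in $z>|t|$. Here $\lambda=\sigma_z/2$ and $\mu=\alpha\lambda$. The plane wave~\eqref{pf} with
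\begin{equation}\label{power}
f=|u|^{s(\alpha-1)}
\end{equation}
satisfies Eq.~\eqref{still}, and it is not static unless $\alpha=1$. Given $\alpha=1$, Theorem~\ref{T1} excludes $\beta=1$.

The two remaining exceptions occur in type IV. For $(s,\beta)=(\frac12,-1)$, take $(\phi_0,\phi_1)=(u,1)$. This is a nonstatic solution with $\LK\phi=0$. It equals $K\pi$ for $\pi=(0,1)^{\rm T}$. Since $\lambda^\dagger\pi=0$, Eq.~\eqref{refl} gives $\mu\phi=0$, and the field stands still.

For $(s,\beta)=(1,0)$, take the real two-form $K^\flat\wedge dV$, where $K^\flat=u\,dx-x\,du-\frac12dv$. It is closed because $dK^\flat=2\,du\wedge dx$. Its divergence is $[K,\nabla V]-K\,\Box V=0$. In the frame this Maxwell field is stationary, purely electric and parallel to $\bg$. It is thus annihilated by $\bg\cdot\bS$ and stands still. It is not static, since its quadratic invariant equals $-8V$ and no constant timelike vector annihilates $V=2x-u^2$.

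\emph{Sufficiency.} Assume Eq.~\eqref{crit}. In an irrotational frame the kernel is the kinetic one, and Theorem~\ref{T1}(a) applies. It remains to show that $\phi=0$ in a rotating frame. The eigenvalues of $\rho(\mu)$ are $m\kappa$, with $m=-s,\dots,s$, where
\begin{equation}\label{kappa}
4\kappa^2=4V(\bg-i\beta\bO)^2=C_1+i\beta C_2+(1-\beta^2)\,\frac TV\,.
\end{equation}
This formula explains why unequal weights succeed. For $\beta^2\ne1$, a field at rest would need a different frequency on each world line, and the wave equation does not allow this. The eigenvalue zero and the case $\beta=-1$ require separate arguments, for which we prepare two lemmas.

Represent $\phi$ by the polynomial $P(w)=\phi^{A\cdots L}w_A\cdots w_L$, so that the field equations become
\begin{equation}\label{poly}
\partial_{AA'}\,\frac{\partial P}{\partial w_A}=0\,.
\end{equation}
For a spinor $\xi$ we write $\xi\cdot w=\xi^Aw_A$. If $\kappa\ne0$ and $\xi_\pm$ are the eigenspinors of $\mu$, the $m$th eigenspace of $\rho(\mu)$ is spanned by $(\xi_+\cdot w)^{s+m}(\xi_-\cdot w)^{s-m}$. The first lemma contains two classical facts about algebraically special fields~\cite{PR,WP}, whose short proofs we include.

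\begin{lemma}\label{L1}
Let $P$ solve Eq.~\eqref{poly} on an open set.

(a) If $P$ has a smooth factor $\xi\cdot w$ of constant multiplicity $d\ge2$, then $\xi^A\partial_{AA'}\xi^B$ is proportional to $\xi^B$ for each $A'$. In particular, the null direction $\xi\xi^\dagger$ is geodesic.

(b) Let $P=Q^s$, where $Q=Q_0w_0^2+2Q_1w_0w_1+Q_2w_1^2$ and $\Delta=Q_1^2-Q_0Q_2\ne0$. Then $\Delta^\epsilon Q$, with $2\epsilon=(s-1)/(s+1)$, is locally a Maxwell field.
\end{lemma}

\begin{proof}
(a) Write $P=(\xi\cdot w)^dP_1$. Modulo $(\xi\cdot w)^{d-1}$, the left side of Eq.~\eqref{poly} is
\[
d(d-1)\,(\xi\cdot w)^{d-2}\,P_1\,w_B\,\xi^A\partial_{AA'}\xi^B\,.
\]
As $\xi\cdot w$ does not divide $P_1$, it divides the last factor. Contraction with $\bar\xi^{A'}$ gives the geodesic property.

(b) At a given event, choose the inertial frame so that $Q_0=Q_2=0$. The coefficients of $w_0^sw_1^{s-1}$ and $w_0^{s-1}w_1^s$ in Eq.~\eqref{poly} then give
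\[
\partial_{0A'}Q_0+(1+2\epsilon)\,\partial_{1A'}Q_1=0\,,\qquad
(1+2\epsilon)\,\partial_{0A'}Q_1+\partial_{1A'}Q_2=0\,.
\]
Since $d\Delta=2Q_1dQ_1$ at this event, these are the field equations for $\Delta^\epsilon Q$.
\end{proof}

\begin{lemma}\label{L2}
In a rotating frame, let $\alpha=1$, $\beta\ne1$ and $\kappa\not\equiv0$. If a nonzero Maxwell field on an open set satisfies $\LK\phi=0$ and $\rho(\mu)\phi=0$, then $\beta=0$.
\end{lemma}

\begin{proof}
Put $W=V+i\beta\chi$, so that $dW=2V(\bg-i\beta\bO)$. The condition $\rho(\mu)\phi=0$ means that the comoving vector $\mathbf E+i\mathbf B$ is parallel to $\bg-i\beta\bO$. On a smaller open set we thus have $\kappa\ne0$ and $\mathcal E=f\,dW$ with $f\ne0$. From Eqs.~\eqref{id} and~\eqref{T},
\begin{align*}
(\nabla W)^2&=(C_1+i\beta C_2)V+(1-\beta^2)T=4V\kappa^2\,,\\
\nabla W\cdot(\nabla V+i\nabla\chi)-V\,\Box W&=(1-\beta)\,(T+\tfrac i2C_2V)\,.
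\end{align*}
The first equation in~\eqref{ernst} implies $df=Rf\,dW$ for some function $R$. The second then gives
\begin{equation}
R=\frac{(1-\beta)\,(T+\frac i2C_2V)}{V\,\big[(C_1+i\beta C_2)V+(1-\beta^2)T\big]}\,.
\end{equation}
As $df/f$ is closed, $dR\wedge dW=0$. This is an identity between rational functions, so it extends beyond the frame to a neighborhood of the event $x_*$ of Eq.~\eqref{star}. There $1/R=V^jh$, where $h$ is smooth and $h(x_*)\ne0$. The exponent is $j=1$ if $\beta\ne-1$. It is $j=2$ if $\beta=-1$, since then $\bar C=4\kappa^2\ne0$. It follows that $(jh\,dV+V\,dh)\wedge dW=0$. At $x_*$ this gives $\beta\,dV\wedge d\chi=0$, and hence $\beta=0$.
\end{proof}

\emph{The case $\beta^2\ne1$.} The rational function $T/V$ has a pole at $x_*$ and is not constant. Hence $\kappa\ne0$ and $d(T/V)\ne0$ on a dense open subset of the frame. By continuity it suffices to work locally in this subset. The real vector $\nabla(T/V)$ is orthogonal to $K$ and is thus spacelike. By Eq.~\eqref{kappa}, $(\nabla\kappa)^2\ne0$.

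In local coordinates with $K=\partial_\eta$, the general solution of Eq.~\eqref{still} is
\begin{equation}\label{modes}
\phi=e^{\eta\rho(\lambda)}\sum_{m=-s}^{s}e^{-m\kappa\eta}\,a_m\,,
\end{equation}
where the smooth spinors $a_m$ are independent of $\eta$ and lie in the respective eigenspaces of $\rho(\mu)$ at $\eta=0$. The sum is annihilated by the operator obtained from $\Box$ on replacing $\partial_\eta$ by $\partial_\eta+\rho(\lambda)$. The coefficients of this operator do not depend on $\eta$. Applying it, we get
\begin{equation}
\sum_me^{-m\kappa\eta}\,\big[\,\eta^2m^2(\nabla\kappa)^2a_m+\eta\,a_m^{(1)}+a_m^{(0)}\,\big]=0\,,
\end{equation}
with $a_m^{(1)}$ and $a_m^{(0)}$ independent of $\eta$. On each world line the functions $\eta^je^{-m\kappa\eta}$ are linearly independent. Therefore $a_m=0$ for $m\ne0$. This proves $\phi=0$ for half-integer spin.

For integer spin we are left with $\LK\phi=0$ and $\rho(\mu)\phi=0$. Suppose that $\phi\ne0$. Locally $P=Q^s$, with $Q$ proportional to $(\xi_+\cdot w)(\xi_-\cdot w)$. Both $Q$ and $\Delta$ are invariant under the flow. The Maxwell field of Lemma~\ref{L1}(b) thus satisfies the hypotheses of Lemma~\ref{L2}. It follows that $\beta=0$, and then $s\ge2$ by Eq.~\eqref{crit}.

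For $\beta=0$ the null directions of $\xi_\pm$ are $U\pm\mathbf e$, where $\mathbf e=\bg/|\bg|$. Both are geodesic by Lemma~\ref{L1}(a). Rigidity gives $\nabla_{\mathbf e}U=\bO\times\mathbf e$. Since $\mathbf e$ is fixed in the body, $\nabla_U\mathbf e=|\bg|U+\bO\times\mathbf e$. Therefore
\begin{equation}
\nabla_{U\pm\mathbf e}(U\pm\mathbf e)=\bg+\nabla_{\mathbf e}\mathbf e\pm\big(2\,\bO\times\mathbf e+|\bg|\,U\big)\,.
\end{equation}
The part orthogonal to $U$ and $\mathbf e$ must vanish for both signs, so $\bO\times\bg=0$. By Eq.~\eqref{twist}, the polynomial form $dV\wedge d\chi$ vanishes on an open set and hence everywhere. This contradicts Eq.~\eqref{star}.

\emph{The case $\beta=-1$.} Here $s\ge1$. By Eq.~\eqref{refl}, the eigenspinors of $\mu$ are $\xi=K\pi$, where $\pi$ is constant and $\lambda^\dagger\pi=\nu\pi$. We claim that no nonzero solution has $\xi\cdot w$ as a repeated factor on an open set. Indeed, $\xi=K_0\pi+(\lambda+\nu)X\pi$, so that
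\begin{equation}
\xi^A\partial_{AA'}\xi=\pi_{A'}\,(\lambda+\nu)\,\xi\,.
\end{equation}
By Lemma~\ref{L1}(a), $\xi$ would have to be an eigenspinor of $\lambda$. In all four types, each eigenspinor of $\lambda$ has a vanishing component. But $\pi$ is a basis spinor, so $\xi$ is a column of $K$, namely $(K^v,K^\zeta)^{\rm T}$ or $(K^{\bz},K^u)^{\rm T}$. We have $K^uK^v>0$ because $K$ is timelike, and $K^\zeta\ne0$ on a dense set by Eq.~\eqref{types}. This proves the claim.

By Eq.~\eqref{still}, $\rho(\mu)^j\phi=(-\LK)^j\phi$ is a solution for every $j$. If $C\ne0$, then $\kappa$ is a nonzero constant, and the spectral projections of $\rho(\mu)$ are polynomials in $\rho(\mu)$ with constant coefficients. Each eigencomponent of $\phi$ is thus a solution that stands still. Unless $(s,m)=(1,0)$, it has a repeated factor and vanishes by the claim. For $(s,m)=(1,0)$ it vanishes by Lemma~\ref{L2}.

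If $C=0$, then $\mu$ is nonzero and nilpotent, and the null space of $\rho(\mu)$ is spanned by $(\xi\cdot w)^n$. For $\phi\ne0$, the last nonzero member of the sequence $\rho(\mu)^j\phi$ would be a solution in this null space. Since $n\ge2$, the claim excludes this. Theorem~\ref{T3} is proved.

\section{The Motional Electric Field}

An observer who moves across a uniform magnetic field is expected to find an electric field. Kennard's rotating capacitor~\cite{Kennard} is taken as evidence for this in Refs.~\cite{NSR,pq}, and it was the reason for giving up the kinetic kernel for the Faraday tensor. The postulate is incompatible with this expectation, even for kernels that are nonlinear in the acceleration, provided they contain no length scale.

\begin{corollary}
Let $s=1$. Let $k(\bg,\bO)$ be an isotropic complex matrix, positively homogeneous of degree one, that satisfies (P). Then an observer with nonrotating axes who accelerates from rest along a straight line, perpendicular to a uniform magnetic field, never measures an electric field.

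If $k$ is linear, an observer who is set into circular motion about the direction of the magnetic field never measures a radial electric field. While the circular motion is uniform, this observer measures a tangential field that grows linearly with time.
\end{corollary}

\begin{proof}
For $\bO=0$ and $\bg=g\hat{\mathbf z}$ with $g>0$, the kernel commutes with $S_z$. Hence $k=g\,{\rm diag}(c_0,c_1,c_2)$ with constants $c_j$. In the Rindler frame $g\sqrt V=1$, and a field stands still if $K^\mu\partial_\mu\phi_j=(1-j-c_j)\phi_j$. This is true of the plane waves $\phi_0=|u|^{c_0-1}$ and $\phi_2=v^{-1-c_2}$. Thus (P) requires $c_0=1$ and $c_2=-1$, so that $k$ acts on transverse fields as $\bg\cdot\bS$. By Eq.~\eqref{rate}, $\Psi$ keeps its initial, purely magnetic value.

If $k$ is linear, then $\alpha=1$ and $\beta\ne1$. For a uniform field, Eq.~\eqref{rate} gives $d\Psi/d\tau=i(1-\beta)\,\bO\cdot\bS\,\hat\phi$. This is a nonzero multiple of $\bO\times(\mathbf E+i\mathbf B)$, formed with the comoving fields. Relative to radial, tangential and axial axes, $\bO$ and $\mathbf B$ are axial, while $\mathbf E$ is radial and is nonzero when the observer moves. Hence $d\Psi/d\tau$ is tangential, and it is a nonzero constant during uniform rotation.
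\end{proof}

\section{Discussion}

Requiring that constant fields be measured as constant does not prevent radiation from standing still. With the kinetic kernel, every rotating rigid frame has an infinite-dimensional family of waves at rest, for every nonzero spin. The behavior that led to the exclusion of fundamental scalar fields from the nonlocal theory is therefore shared by light.

The postulate itself is mathematically consistent. It becomes a theorem if translational acceleration keeps its kinetic weight and rotation receives any other weight, apart from one exceptional value each for spins $\frac12$ and 1. For the electromagnetic field strength, however, these kernels have the consequences stated in the corollary, and we do not propose them as physical laws.

Our classification concerns massless field strengths and kernels of the form~\eqref{kernel}. It leaves open kernels that mix the two chiralities, contain a new length scale, or depend on both $\tau$ and $\tau'$ without preserving constant fields. It also leaves open kernels that involve derivatives of the acceleration. A nonlocal electrodynamics that retains both the postulate and the motional electric field will have to go beyond the hypotheses of the corollary in some such way.

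\begin{thebibliography}{99}

\bibitem{Mach} B. Mashhoon, ``Mach's Principle and the Origin of Inertia'', arXiv:1509.01869.

\bibitem{M93} B. Mashhoon, ``Nonlocal Theory of Accelerated Observers'', Phys. Rev. A {\bf 47}, 4498 (1993).

\bibitem{NSR} B. Mashhoon, ``Nonlocal Special Relativity'', Ann. Phys. (Berlin) {\bf 17}, 705 (2008). [arXiv:0805.2926]

\bibitem{RDE} B. Mashhoon, ``Rotational Doppler Effect and Spin-Rotation Coupling'', arXiv:2403.17151.

\bibitem{CM1} C. Chicone and B. Mashhoon, ``Acceleration-Induced Nonlocality: Kinetic Memory versus Dynamic Memory'', Ann. Phys. (Leipzig) {\bf 11}, 309 (2002). [arXiv:gr-qc/0110109]

\bibitem{CM2} C. Chicone and B. Mashhoon, ``Acceleration-Induced Nonlocality: Uniqueness of the Kernel'', Phys. Lett. A {\bf 298}, 229 (2002). [arXiv:gr-qc/0202054]

\bibitem{Optics} B. Mashhoon, ``Optics of Rotating Systems'', Phys. Rev. A {\bf 79}, 062111 (2009). [arXiv:0903.1315]

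\bibitem{pq} B. Mashhoon, ``Nonlocal Electrodynamics of Accelerated Systems'', Phys. Lett. A {\bf 366}, 545 (2007). [arXiv:hep-th/0702074]

\bibitem{Kennard} E. H. Kennard, Phil. Mag. {\bf 33}, 179 (1917).

\bibitem{PR} R. Penrose and W. Rindler, \emph{Spinors and Space-Time}, Vols. 1 and 2 (Cambridge University Press, Cambridge, UK, 1984 and 1986).

\bibitem{HN} G. Herglotz, Ann. Phys. (Leipzig) {\bf 31}, 393 (1910); F. Noether, Ann. Phys. (Leipzig) {\bf 31}, 919 (1910).

\bibitem{Giulini} D. Giulini, ``The Rich Structure of Minkowski Space'', arXiv:0802.4345, Theorem 18.

\bibitem{Ernst} F. J. Ernst, Phys. Rev. {\bf 168}, 1415 (1968); B. K. Harrison, J. Math. Phys. {\bf 9}, 1744 (1968).

\bibitem{Letaw} J. R. Letaw, Phys. Rev. D {\bf 23}, 1709 (1981).

\bibitem{BB} I. Bia{\l}ynicki-Birula, ``Electromagnetic Vortex Lines Riding atop Null Solutions of the Maxwell Equations'', arXiv:physics/0309112.

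\bibitem{BBR} I. Bia{\l}ynicki-Birula and T. Rado\.zycki, ``Pinning and Transport of Cyclotron/Landau Orbits by Electromagnetic Vortices'', arXiv:quant-ph/0602049.

\bibitem{Stroh} A. Strohmaier, ``On the Local Structure of the Klein-Gordon Field on Curved Spacetimes'', arXiv:math-ph/0008043, Sec. 3; A. Strohmaier and E. Witten, ``The Timelike Tube Theorem in Curved Spacetime'', arXiv:2303.16380.

\bibitem{WP} M. Walker and R. Penrose, Commun. Math. Phys. {\bf 18}, 265 (1970).

\end{thebibliography}
\end{document}
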